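\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\area}{area}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Matchstick graphs in constant curvature]{The number of edges of matchstick graphs in the hyperbolic plane and on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C10. Secondary 05C10, 51M09, 52C15}
\keywords{matchstick graph, penny graph, hyperbolic plane, sphere}

\begin{abstract}
We find the exact maximum number of edges of a matchstick graph with $n$ vertices in the hyperbolic plane, for every $n$ and every edge length for which equilateral triangles tile.
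This includes a conjecture of Sagmeister and Swanepoel on penny graphs, and the same argument gives a short proof of Harborth's Euclidean bound $3n-\sqrt{12n-3}$.
We also show that on the sphere and in the hyperbolic plane a matchstick graph has at most $5n/2$ edges, however short its edges are.
On the sphere this bound is attained.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{matchstick graph} is a finite graph drawn with non-crossing straight edges that all have the same length $d$.
The notion is due to Harborth \cite{oberwolfach,lighter}, who conjectured that in the Euclidean plane such a graph with $n$ vertices has at most $3n-\sqrt{12n-3}$ edges.
He had earlier proved this for \emph{penny graphs}, the contact graphs of packings of circles of diameter $d$, and shown that the integer part of the bound is attained on the triangular lattice \cite{harborth}.
Matchstick graphs are harder because their angles can be arbitrarily small.
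Lavoll\'ee and Swanepoel first obtained the bound with an additional term counting the non-triangular faces \cite{LS1}, and then proved the conjecture \cite{LS2} by combining this with isoperimetric inequalities.

The same question can be asked in the hyperbolic plane (of curvature $-1$) and on the unit sphere (with $d<\pi$), where the answer depends on $d$.
In the Euclidean or hyperbolic plane, let $\alpha$ be the angle of an equilateral triangle of side $d$, and write
\[ k=\frac{2\pi}{\alpha},\qquad M_k(n)=\frac{kn-\sqrt{(k-2)(k-6)n^2+12(k-2)n-4(k-3)}}{2}.\]
In the Euclidean plane, $k=6$ and $M_6(n)=3n-\sqrt{12n-3}$.
In the hyperbolic plane, $k$ increases from $6$ to $\infty$ with $d$.
When $k$ is an integer, the triangles form a tiling with $k$ of them around each vertex, and for $k\geq 7$ we denote its edge length by $d(k)$.

Bowen \cite{bowen} showed that for $d=d(k)$, a spiral in this tiling has the largest number of edges among all penny graphs with $n$ vertices.
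Related extremal problems inside regular tilings are solved in \cite{roldan}.
Sagmeister and Swanepoel \cite{SS} proved that penny graphs have at most $M_k(n)$ edges for every $d$.
They made the following conjecture, which they checked by computer for $n\leq 366536$.

\begin{conjecture}[Sagmeister and Swanepoel \cite{SS}]\label{conj}
For every $n\geq 1$, the largest number of edges of a hyperbolic penny graph with $n$ vertices and edge length $d(7)$ is
\[\lfloor M_7(n)\rfloor=\Bigl\lfloor \tfrac72 n-\sqrt{\tfrac54n^2+15n-4}\Bigr\rfloor.\]
\end{conjecture}

For matchstick graphs outside the Euclidean plane, earlier work concerns regular graphs \cite{sphere}, and we know of no bound for the number of edges beyond the one given by planarity.
Our first result solves Harborth's problem whenever the triangles tile.

\begin{theorem}\label{exact}
A matchstick graph with $n$ vertices and any edge length in the Euclidean or hyperbolic plane has at most $M_k(n)$ edges.
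If $k$ is an integer, then for every $n\geq 1$ there is a penny graph in the triangular tiling with $n$ vertices and $\lfloor M_k(n)\rfloor$ edges.
\end{theorem}

\begin{corollary}\label{cor}
Conjecture~\ref{conj} is true.
Moreover, $\lfloor M_7(n)\rfloor$ is the largest number of edges among all hyperbolic matchstick graphs with $n$ vertices and edge length $d\geq d(7)$.
\end{corollary}

The case $k=6$ of Theorem~\ref{exact} is the theorem of \cite{LS2}, which we do not use.
As in \cite{harborth,LS1,SS}, we delete the boundary cycle and apply induction.
The new step is to allow edges shorter than $d$ on the boundary.
A small angle on the boundary cycle can then be paid for by drawing an extra short edge in the graph that remains, and no isoperimetric inequality is needed.

As $d\to 0$, the curved geometries look more and more Euclidean, and one might expect to find graphs with almost $3n$ edges.
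Our second result shows that an arbitrarily small amount of curvature, of either sign, prevents this.

\begin{theorem}\label{fivehalves}
A matchstick graph with $n$ vertices and any edge length has at most $5n/2$ edges on the sphere, and fewer than $5n/2$ edges in the hyperbolic plane.
\end{theorem}

For penny graphs on the sphere this is immediate, since all degrees are at most $5$, and Bezdek, Connelly and Kert\'esz \cite{BCK} improved it for small circles.
The degrees in a matchstick graph, however, are unbounded.
Robinson \cite{robinson} found all $5$-regular penny graphs on the sphere.
They have $12$, $24$, $48$, $60$ and $120$ vertices, and show that the bound in Theorem~\ref{fivehalves} is attained.
Swanepoel \cite{sphere}, adapting an argument of Kurz and Pinchasi \cite{kurz}, proved that there are no other spherical matchstick graphs of minimum degree $5$.
There are nevertheless other graphs with $5n/2$ edges (Remark~\ref{example}).

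In the hyperbolic plane, Theorem~\ref{fivehalves} is new even for penny graphs, where the best bound valid for all $d$ was $8n/3$ \cite{SS}.
It is conjectured in \cite{SS} that $d(7)$ is the best of all edge lengths for penny graphs, which would give the constant $(7-\sqrt5)/2=2.381\dots$.
We do not settle this for $d<d(7)$.

Theorem~\ref{fivehalves} is proved by dividing the vertices into classes and sharing out the area of the faces, so that each class receives a positive integer multiple of $\pi/3$.
Section~\ref{section:tools} contains the terminology and the facts about polygons that we need, and the proofs follow in Section~\ref{section:proofs}.

\section{Plane graphs and polygons}\label{section:tools}
All graphs other than tilings are finite, and all are simple.
They are drawn with geodesic segments as edges, in such a way that no edge contains a vertex in its relative interior and two edges can meet only in a common endpoint.
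We write $n$ and $e$ for the numbers of vertices and edges, and $|xy|$ for the distance between $x$ and $y$.

Suppose that the graph is connected and $n\geq3$.
The \emph{length} $|F|$ of a face $F$ is the number of steps in its boundary walk, which is also its number of corners.
On the sphere, all faces count as bounded.
In the two planes, $b$ denotes the length of the unbounded face.
Throughout, $\sum_F$ is a sum over the bounded faces, and
\[ g=\sum_F(|F|-3).\]

\begin{lemma}\label{euler}
On the sphere, $e=3n-6-g$.
In the Euclidean or hyperbolic plane, $e=3n-3-b-g$ and $\sum_F(|F|-2)=2n-2-b$.
\end{lemma}
\begin{proof}
By the Euler formula, on the sphere there are $e-n+2$ faces, of total length $2e$.
In the plane there are $e-n+1$ bounded faces, of total length $2e-b$.
\end{proof}

If $\kappa\in\{-1,0,1\}$ is the curvature, then by the Gauss--Bonnet formula the angles of a bounded face $F$ add up to
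\begin{equation}\label{gb}
(|F|-2)\pi+\kappa\area(F).
\end{equation}
For Theorem~\ref{fivehalves} we also need the hyperbolic isoperimetric inequality: a simple closed curve of length $L$ that encloses area $A$ satisfies $L^2\geq 4\pi A+A^2$ \cite{osserman}.
In particular, $A<L$.

The next three lemmas are about the Euclidean and hyperbolic planes.
A \emph{diagonal} of a simple polygon is a segment that joins two of its vertices and otherwise lies in its interior.

\begin{lemma}\label{short}
If $0<|xy|\leq d$, $0<|wy|\leq d$ and $\angle xyw<\alpha$, then $|xw|<d$.
\end{lemma}
\begin{proof}
Extend $yx$ and $yw$ to segments $yx_0$ and $yw_0$ of length $d$.
By the law of cosines, $|x_0w_0|<d$.
The distance to a fixed point is a convex function on any segment.
Applying this on $yx_0$ gives $|xw_0|<d$, and then applying it on $yw_0$ gives $|xw|<d$.
\end{proof}

\begin{lemma}\label{one}
Let $x,y,z$ be consecutive vertices of a simple polygon $P$, with $|xy|,|yz|\leq d$ and with interior angle less than $\alpha$ at $y$.
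Then $P$ has a vertex $w\neq x,y$ such that $xw$ is a side or a diagonal, and $|xw|<d$.
\end{lemma}
\begin{proof}
Among the vertices other than $x$ and $y$ in the closed triangle $xyz$, choose $w$ to minimize $\angle yxw$, and subject to this, to be nearest to $x$.
By Lemma~\ref{short}, $|xw|<d$.

Let the ray from $x$ through $w$ meet $yz$ in $z^*$.
There is no vertex in the interior of the triangle $xyz^*$.
A side of $P$ that met this interior would therefore also meet $xy\cup yz^*$ in a point other than $x$ and $z^*$, which is impossible.
Thus the interior of $xyz^*$ lies in the interior of $P$.
Since there is no vertex strictly between $x$ and $w$, the segment $xw$ is a side or a diagonal.
\end{proof}

\begin{lemma}\label{two}
Let $z,v,v',z'$ be four distinct consecutive vertices of a simple polygon $P$, with $|zv|=|v'z'|=d$ and $|vv'|\leq d$.
Let $\varphi$ and $\varphi'$ be the interior angles at $v$ and $v'$.
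Then $\varphi+\varphi'>\alpha$.
If $\varphi+\varphi'<2\alpha$, then $P$ has a side or a diagonal of length less than $d$ with neither $v$ nor $v'$ as an endpoint.
\end{lemma}
\begin{proof}
We may assume that $\varphi+\varphi'<2\alpha$ and $\varphi\leq\varphi'$, so that $\varphi<\alpha$.
By Lemma~\ref{short}, every point of $vz$ other than $v$ is at distance less than $d$ from $v'$.
In particular $|zv'|<d$, and since $|zv|=d$, the same lemma gives
\begin{equation}\label{big}
\angle vv'z\geq\alpha.
\end{equation}
If $\varphi'<\alpha$, then the ray from $v'$ through $z'$ meets $vz$ at a distance less than $d$ from $v'$, so the sides $vz$ and $v'z'$ intersect.
Hence $\varphi'\geq\alpha$, which proves the first statement.

Apply Lemma~\ref{one} to $z,v,v'$ to obtain a side or diagonal $zw$ of length less than $d$ with $w\neq v$.
We are done unless $w=v'$.
In that case $zv'$ is a diagonal, and we cut off the triangle $zvv'$.
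The remaining polygon has consecutive vertices $z,v',z'$, and by \eqref{big} its angle at $v'$ is at most $\varphi'-\alpha<\alpha$.
Now Lemma~\ref{one}, applied to $z,v',z'$, gives the required segment.
\end{proof}

Finally, we call a graph in the Euclidean or hyperbolic plane a \emph{relaxed matchstick graph} if all its edges have length at most $d$, and each edge of length less than $d$ lies on the boundary of the unbounded face.
Any subgraph of a relaxed matchstick graph is again one.

\section{Proofs}\label{section:proofs}
We begin with some properties of the bound in Theorem~\ref{exact}.
Fix a real number $k\geq 6$, write $M=M_k$, and for real $x\geq 1$ define
\[ \beta(x)=3x-3-M(x),\qquad N(x)=(k-5)x+6+\beta(x).\]

\begin{lemma}\label{numbers}\mbox{}
\begin{enumerate}
\item[(a)] The function $\beta$ is non-decreasing, $\beta(1)=0$, and for $x_0,\dots,x_s\geq1$,
\[\beta(x_0)+\dots+\beta(x_s)\geq\beta(x_0+\dots+x_s-s).\]
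\item[(b)] The function $N$ is increasing, and $N(x)+N(y)\geq N(x+y)+2$.
\item[(c)] Let $n\geq 2$ and $j$ be integers. Then $2n-3+j\leq M(n)$ if and only if $j\leq 0$ or $n\geq N(j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R(x)$ be the square root in the definition of $M(x)$, so that
\[ 2\beta(x)=R(x)-(k-6)x-6,\qquad 2N(x)=(k-4)x+6+R(x).\]
Since $R(1)=k$, we have $\beta(1)=0$.
The polynomial $R^2$ has degree at most $2$ and positive discriminant, so $R$ and $\beta$ are concave.
Also $R(x)\geq(k-6)x$, so $\beta$ is bounded below on $[1,\infty)$, and is therefore non-decreasing.
The inequality in (a) is the subadditivity of the concave function $t\mapsto\beta(1+t)$, which vanishes at $0$.

From $R(2)^2=4k^2-12k+12$ we get $0<\beta(2)<3$.
By (a), $\beta(x+y)\leq\beta(x)+\beta(y)+\beta(2)$, and (b) follows.

For (c), let $J(x)=M(x)-2x+3=x-\beta(x)$.
A calculation gives
\begin{equation}\label{sym}
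\bigl(y-J(x)\bigr)\bigl(y-N(x)\bigr)=x^2+y^2-(k-4)xy-6(x+y)+k+6.
\end{equation}
Setting $y=0$, we find $J(x)N(x)=(x-3)^2+k-3>0$.
Thus $0<J(x)\leq x<N(x)$, and $J(n)<n$ because $\beta(2)>0$.
This proves (c) when $j\leq 0$ or $j\geq n$.
If $1\leq j<n$, then $j<N(n)$ and $n>J(j)$.
The right-hand side of \eqref{sym} is symmetric in $x$ and $y$, so
\[\bigl(J(n)-j\bigr)\bigl(N(n)-j\bigr)=\bigl(n-J(j)\bigr)\bigl(n-N(j)\bigr).\]
Hence $j\leq J(n)$ if and only if $n\geq N(j)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{exact}]
We show that $e\leq M(n)$ for all relaxed matchstick graphs.
Suppose that $G$ is a counterexample with the least number of vertices, and let $j=e-2n+3$.
Since $M(1)=0$, we have $n\geq2$, and by Lemma~\ref{numbers}(c),
\begin{equation}\label{counter}
j\geq 1\quad\text{and}\quad n<N(j).
\end{equation}
In particular $e\geq 2n-2$, so $n\geq 4$.

Consider a subgraph $G_1$ with $n_1$ vertices and $e_1$ edges, where $2\leq n_1<n$, and let $j_1=e_1-2n_1+3$.
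By minimality, $n_1\geq N(j_1)$ if $j_1\geq 1$.
Since $N$ is increasing, \eqref{counter} gives $j_1<j$.
Deleting a vertex of degree at most $2$ would violate this, so all degrees in $G$ are at least $3$.

Next suppose that $G$ is the union of two smaller induced subgraphs $G_1$ and $G_2$ whose intersection is empty, a vertex, or an edge with its two endpoints.
With the same notation, $n_1,n_2\geq2$, $n_1+n_2\leq n+2$ and $j_1+j_2\geq j$.
Since $j_1,j_2<j$, both are positive, and Lemma~\ref{numbers}(b) gives
\[ n\geq N(j_1)+N(j_2)-2\geq N(j_1+j_2)\geq N(j),\]
contrary to \eqref{counter}.
It follows that $G$ is $2$-connected, so its bounded faces are simple polygons, and that the cycle $C$ bounding the unbounded face has no chord.
All edges not on $C$ have length $d$.

Call the vertices not on $C$ \emph{inner}.
There are $n'=n-b$ of them, and we denote the number of edges between them by $e'$.
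By Lemma~\ref{euler},
\begin{equation}\label{j}
j=n'-g.
\end{equation}

A \emph{run} of a bounded face $F$ is a maximal sequence of consecutive vertices of $F$ that lie on $C$.
As $C$ has no chord and no vertex has degree $2$, a run is either a single vertex or the two endpoints of an edge of $C$.
A run with $t$ vertices of a non-triangular face is \emph{narrow} if the angles of the face at these vertices add up to less than $t\alpha$.
They always add up to more than $(t-1)\alpha$, trivially for $t=1$ and by Lemma~\ref{two} for $t=2$.
Let $\rho_F$ be the number of narrow runs of $F$, with $\rho_F=0$ for triangles, and let $\rho=\sum_F\rho_F$.

We now count angles.
Give each corner of a bounded face the value $1$ if its vertex is on $C$, and the value $\theta/\alpha$ if its vertex is inner and its angle is $\theta$.
We claim that the total value of the corners of $F$ is at most
\begin{equation}\label{face}
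3(|F|-2)+(k-6)(|F|-3)+\rho_F.
\end{equation}
If $F$ is a triangle, then at an inner vertex two sides of length $d$ meet, opposite a side of length at most $d$, so each corner has value at most $1$.
If $|F|\geq4$, then by \eqref{gb} the angle sum of $F$, divided by $\alpha$, is at most
\[\tfrac{k}{2}(|F|-2)\leq 3(|F|-2)+(k-6)(|F|-3).\]
Replacing $\theta/\alpha$ by $1$ along a run increases this sum only if the run is narrow, and then by less than $1$.
This proves the claim.

The corners at an inner vertex have total value $k$.
Since $C$ has no chord, the corners on $C$ have total value $\sum_{v\in C}(\deg v-1)=e-e'$.
Adding \eqref{face} over the bounded faces and using Lemma~\ref{euler}, we obtain
\[ e-e'+kn'\leq 3(2n'+b-2)+(k-6)g+\rho,\]
which by \eqref{j} is the same as
\begin{equation}\label{peel}
e\leq e'+\rho+3b-6-(k-6)j.
\end{equation}

It remains to bound $e'+\rho$.
First consider a face $F$ that has exactly one run, and suppose that this run is narrow.
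By Lemma~\ref{one} or Lemma~\ref{two}, two inner vertices of $F$ are joined by a side or diagonal of length less than $d$.
It must be a diagonal, as edges between inner vertices have length $d$.
Let $H$ be the graph formed by the inner vertices, the $e'$ edges between them, and one such diagonal from each such face.
The diagonals lie in different faces of $G$, so $H$ has no crossings.
Each diagonal cuts its face into two parts, one of which has a vertex of $C$ on its boundary and hence lies in the unbounded face of $H$.
Therefore $H$ is a relaxed matchstick graph.

Now consider the faces $F$ with $r_F\geq2$ runs, and let $s=\sum(r_F-1)$, the sum being over these faces.
They have at most $2s$ runs altogether, so $H$ has at least $e'+\rho-2s$ edges.
Each of them satisfies $|F|-3\geq 2r_F-3\geq r_F-1$, so $s\leq g$, and by \eqref{j},
\begin{equation}\label{s}
n'-s\geq j.
\end{equation}
In each of these faces choose one vertex from every run, and join one of the chosen vertices to the others by $r_F-1$ non-crossing curves inside the face.
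The curves cut the face into $r_F$ parts, each with an inner vertex on its boundary.
All $s$ curves together thus cut the interior of $C$ into $s+1$ regions, each containing an inner vertex.
(If $s=0$, this holds because $n'\geq j\geq1$.)

The curves do not meet $H$.
So $H$ is a disjoint union of relaxed matchstick graphs with $x_0,\dots,x_s\geq 1$ vertices, where $x_0+\dots+x_s=n'<n$.
By the minimality of $G$, Lemma~\ref{numbers}(a) and \eqref{s},
\begin{align*}
e'+\rho-2s&\leq\sum_{i=0}^s\bigl(3x_i-3-\beta(x_i)\bigr)\\
&\leq 3n'-3-3s-\beta(n'-s)\leq 3n'-3-3s-\beta(j).
\end{align*}
Hence $e'+\rho\leq 3n'-3-\beta(j)$, and \eqref{peel} becomes
\[2n-3+j=e\leq 3n-9-(k-6)j-\beta(j).\]
This says that $n\geq N(j)$, which contradicts \eqref{counter}.
\end{proof}

\begin{remark}
The diagonals added to $H$ are shorter than $d$, so the induction does not close within the class of matchstick graphs.
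Without them we would lose one edge for each narrow run, which is the reason for the additional term in the bound of \cite{LS1}.
\end{remark}

\begin{proof}[Proof of the lower bound in Theorem~\ref{exact}]
Let $k\geq6$ be an integer.
The graph of the triangular tiling is the contact graph of the incircles of the dual tiling, so its finite induced subgraphs are penny graphs.
We show by induction on $n$ that it has a connected induced subgraph with $n$ vertices and $\lfloor M(n)\rfloor$ edges.
By the upper bound, it is enough to find one with at least this many edges.

The case $n=1$ is trivial.
Let $n\geq 2$ and write $\lfloor M(n)\rfloor=2n-3+j$, where $j\geq0$ by Lemma~\ref{numbers}(c).
If a finite set of vertices spans an edge, then some triangle of the tiling has exactly two vertices in the set.
So we can always add a further vertex together with at least two edges.
Starting from a single edge, this settles the case $j=0$.

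If $j\geq 1$, then $n\geq N(j)>j$.
By induction there is a set $S$ of $j$ vertices that induces a connected graph with $m=\lfloor M(j)\rfloor$ edges.
Let $T$ be the set of vertices outside $S$ with a neighbour in $S$.
Since $\beta$ is non-decreasing, $M(j+1)\leq M(j)+3$, so by the upper bound each $v\in T$ has at most $3$ neighbours in $S$.
Looking at the cycle of $k$ neighbours of $v$, we see that $v$ has at least two neighbours in $T$.
We also see that $v$ has more neighbours in $S$ than there are triangles at $v$ with two vertices in $S$.

Let $t_i$ be the number of triangles with exactly $i$ vertices in $S$.
Then $t_2+3t_3=2m$, and $t_3\leq m-j+1$ by the Euler formula, so $t_2\geq 3j-3-m$.
There are $kj-2m$ edges between $S$ and $T$, and therefore
\[|T|\leq kj-2m-t_2\leq (k-3)j+3-m.\]
In particular, $|S\cup T|\leq(k-2)j+3-\lfloor M(j)\rfloor=\lceil N(j)\rceil\leq n$.

There are $kj-m$ edges with an endpoint in $S$, and at least $|T|$ edges inside $T$.
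After adding $n-j-|T|$ further vertices to $S\cup T$ with at least two edges each, we have a connected graph with $n$ vertices and at least
\[kj-m+|T|+2(n-j-|T|)=2n+(k-2)j-m-|T|\geq 2n-3+j\]
edges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Conjecture~\ref{conj} follows from the case $k=7$ of Theorem~\ref{exact}.
If $d\geq d(7)$, then $k\geq7$.
For fixed $j\geq1$, the formula for $N(j)$ in the proof of Lemma~\ref{numbers} is increasing in $k$.
By Lemma~\ref{numbers}(c), it follows that $\lfloor M_k(n)\rfloor\leq\lfloor M_7(n)\rfloor$ for $n\geq2$, and both sides are $0$ for $n=1$.
\end{proof}

We turn to Theorem~\ref{fivehalves}.
The next lemma is where we need the curvature to be non-zero.

\begin{lemma}\label{classes}
Let $G$ be a connected matchstick graph of minimum degree at least $2$ on the sphere or in the hyperbolic plane, and let $A$ be the total area of its bounded faces.
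Then the vertices can be partitioned into at least $n-2g$ non-empty classes, of which at most $3A/\pi$ contain no vertex of an unbounded face.
\end{lemma}
\begin{proof}
Since there is no vertex of degree $1$, a bounded face of length $3$ or $4$ is bounded by a cycle.
Let $x,y,z$ be consecutive vertices of such a face.
The reflection that interchanges $x$ and $z$ fixes the other vertices of the cycle, as they are at distance $d$ from both.
It interchanges the two edges of the cycle at $y$, so it preserves each of the two angles between them, and hence maps the face to itself.
Thus the three angles of a triangular face are equal, and so are opposite angles of a quadrilateral face.

We divide the corners of each bounded face $F$ into \emph{pieces}.
If $|F|=3$, there are three pieces, each a single corner.
If $|F|=4$, there are two pieces, each made of two consecutive corners.
If $|F|\geq5$, all the corners form one piece.
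Share the area of $F$ equally among its pieces, and let $w(P)>0$ be the share of the piece $P$.
All pieces of a face have the same angle sum, so by \eqref{gb} the angle sum of $P$ is
\begin{equation}\label{piece}
\frac{\pi}{3}+\kappa w(P),\qquad \pi+\kappa w(P),\qquad\text{or}\qquad (|F|-2)\pi+\kappa w(P)
\end{equation}
in the three cases respectively, where $\kappa=\pm1$.

Start with each vertex in a class of its own, and for each piece in turn merge the classes of its vertices.
A triangle does not change the number of classes, a quadrilateral lowers it by at most $2$, and a face with $|F|\geq5$ lowers it by at most $|F|-1$.
In each case this is at most $2(|F|-3)$, so at least $n-2g$ classes remain.

Let $U$ be a class that contains no vertex of an unbounded face.
The corners at the vertices of $U$ have angle sum $2\pi|U|$, and they form a disjoint union of pieces.
Let $w(U)$ be the sum of the shares of these pieces.
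By \eqref{piece}, $2\pi|U|-\kappa w(U)$ is an integer multiple of $\pi/3$, and therefore so is $w(U)$.
Since $w(U)>0$, we have $w(U)\geq\pi/3$.
Different classes use different pieces, and all the shares add up to $A$, so there are at most $3A/\pi$ such classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fivehalves}]
A counterexample with the least number of vertices is connected and has minimum degree at least $3$, so Lemma~\ref{classes} applies to it.

On the sphere there is no unbounded face and $A=4\pi$.
Thus $n-2g\leq12$, and by Lemma~\ref{euler},
\[ e=3n-6-g\leq 3n-6-\frac{n-12}{2}=\frac{5n}{2}.\]

In the hyperbolic plane, suppose first that $d\leq 1$.
The cycles in the boundary of the unbounded face are edge-disjoint, and together they enclose all bounded faces.
By the isoperimetric inequality, $A<bd\leq b$.
At most $b$ classes contain a vertex of the unbounded face, so $n-2g\leq b+3A/\pi<2b$.
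By Lemma~\ref{euler},
\[e=3n-3-(b+g)<\frac{5n}{2}-3.\]

If $d>1$, then
\[\sin\frac{\pi}{k}=\sin\frac{\alpha}{2}=\frac{1}{2\cosh(d/2)}<\frac49<\sin\frac{2\pi}{13},\]
so $k>13/2$.
Since $(k-2)(k-6)=(k-5)^2+2k-13$, the square root in the definition of $M_k(n)$ then exceeds $(k-5)n$.
Theorem~\ref{exact} now gives $e\leq M_k(n)<5n/2$.
\end{proof}

\begin{remark}\label{example}
Equality on the sphere does not force the graph to be a penny graph.
Divide each face of an icosahedron into four triangles by joining the midpoints of its sides.
Cut the surface open along each of the $30$ original edges and insert a rhombus into each cut.
The resulting map has $12$ vertices of degree $10$, $60$ vertices of degree $4$, and $180=\frac52\cdot72$ edges.

To realize it, take spherical equilateral triangles with angle $\sigma\in(\pi/3,2\pi/5)$, and spherical rhombi with angles $\theta=2\pi/5-\sigma$ at the original vertices and $\gamma=2\pi-3\sigma$ at the others.
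The triangles have side $d$ given by $\cos d=\cot\sigma\cot(\sigma/2)$, and a rhombus with these angles and this side exists if
\[\cot(\theta/2)\cot(\gamma/2)=\cot\sigma\cot(\sigma/2).\]
As $\sigma\to\pi/3$, the left-hand side tends to $0$ and the right-hand side to $1$, while as $\sigma\to2\pi/5$ only the left-hand side tends to $\infty$.
So there is a solution.
The angles at each vertex add up to $2\pi$, hence the glued surface is closed, simply connected and of curvature $1$, and is therefore the unit sphere.
\end{remark}

\begin{remark}
We know of only finitely many spherical matchstick graphs with $5n/2$ edges, and do not claim that $5/2$ is the best constant as $n\to\infty$.
The exact maximum in the hyperbolic plane when $k$ is not an integer also remains open.
\end{remark}

\end{document}
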